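\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\divergence}{div}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathbb G}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\Hm}{\mathcal H}
\newcommand{\Lm}{\mathcal L}
\newcommand{\CM}{\mathcal{CM}}
\newcommand{\eps}{\varepsilon}
\newcommand{\weakstar}{\stackrel{\ast}{\rightharpoonup}}

\title{Short proofs of two limits of density-constrained optimal transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
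Gladbach and Kopfer identified two $\Gamma$-limits of dynamic optimal transport under a density constraint, one for a thin membrane and one for a periodic medium. We give short proofs of both theorems under the original assumptions. For the membrane, the recovery sequence is an explicit formula, obtained by adding mass at rest. For the periodic medium, it comes from a Neumann series that solves the continuity equation exactly. Both lower bounds follow from weak compactness and a choice of test function.
\end{abstract}

\section{Introduction}

The formula of Benamou and Brenier \cite{BB} expresses the quadratic transport cost as the least kinetic action of a solution to the continuity equation. Congestion can be built into this formulation by bounding the density along the way, see \cite{BJO,CMS}. Gladbach and Kopfer \cite{GK} determined the effective cost for two singular families of such bounds. The purpose of this article is to simplify the proofs of their two main theorems.

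For a nonnegative Radon measure $\rho$ and an $\R^d$-valued Radon measure $V$ on the same space, the action is
\[
\cA(\rho,V)\coloneqq\int\left|\frac{dV}{d\rho}\right|^2d\rho
\quad\text{if }V\ll\rho,\qquad \cA(\rho,V)\coloneqq\infty\quad\text{otherwise.}
\]
Functions are identified with the measures of which they are the Lebesgue densities. For functions the integrand is $|V|^2/\rho$, with $0/0=0$ and $a/0=\infty$ for $a>0$.

We write $\weakstar$ for convergence against bounded continuous functions, and $\CM_+(\Omega)$ for the weakly-$\ast$ continuous curves $(\rho_t)_{t\in[0,1]}$ of finite nonnegative measures on $\Omega$ whose total mass does not depend on $t$. A curve is identified with the measure $\rho=dt\otimes\rho_t$ on $(0,1)\times\Omega$. Let $\Omega$ be $\R^d$ or $\T^d=\R^d/\Z^d$, and let $h:\Omega\to[0,\infty]$ be measurable. If $\rho\in\CM_+(\Omega)$ satisfies $\rho_t(A)\le\int_Ah\,dx$ for all $t$ and all open $A$, we set
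\[
E_h(\rho)\coloneqq\inf\left\{\cA(\rho,V)\,:\,\partial_t\rho+\divergence V=0\text{ in }\D'((0,1)\times\Omega)\right\}.
\]
For all other curves $E_h(\rho)\coloneqq\infty$.

\subsection{Thin permeable membranes}

Write $x=(\tilde x,x_d)\in\R^{d-1}\times\R$ and $\R^d_\pm=\{\pm x_d\ge0\}$. Given $\alpha\in(0,\infty)$, let
\[
h^\eps\coloneqq\alpha\eps\ \text{ in }S_\eps\coloneqq\R^{d-1}\times(0,\eps),\qquad h^\eps\coloneqq\infty\ \text{ elsewhere.}
\]
The constraint then says exactly that $\rho_t|_{S_\eps}\le\alpha\eps\Lm^d$. For $(\rho^-,\rho^+)\in\CM_+(\R^d_-\sqcup\R^d_+)$ define
\[
E_0(\rho^-,\rho^+)\coloneqq\inf\left\{\cA(\rho^-,V^-)+\cA(\rho^+,V^+)+\frac1\alpha\int_0^1\int_{\R^{d-1}}f^2\,d\tilde x\,dt\right\},
\]
where $V^\pm$ and $f\in L^2((0,1)\times\R^{d-1})$ are subject to
\begin{equation}\label{eq:flux}
\partial_t\rho^\pm+\divergence V^\pm=\pm f\,\Hm^{d-1}|_{\{x_d=0\}}\quad\text{in }\D'((0,1)\times\R^d).
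\end{equation}
Here the measures are extended by zero, which amounts to testing in each half-space with functions that are smooth up to the boundary. The sign convention for $f$ has no effect on $E_0$.

\begin{thm}[{\cite[Theorem 1.1]{GK}}]\label{thm:membrane}
Let $(\rho^-,\rho^+)\in\CM_+(\R^d_-\sqcup\R^d_+)$. Say that $\rho^\eps\in\CM_+(\R^d)$ converges to $(\rho^-,\rho^+)$ as $\eps\to0$ if, for each $t\in[0,1]$,
\[
\rho^\eps_t|_{\{x_d\le0\}}\weakstar\rho_t^-\ \text{ on }\R^d_-\qquad\text{and}\qquad\rho^\eps_t|_{\{x_d>0\}}\weakstar\rho^+_t\ \text{ on }\R^d_+.
\]
\begin{itemize}
\item \emph{(lower bound)} Every such family satisfies $\liminf_{\eps\to0}E_{h^\eps}(\rho^\eps)\ge E_0(\rho^-,\rho^+)$.
\item \emph{(upper bound)} If $E_0(\rho^-,\rho^+)<\infty$, some such family satisfies $\limsup_{\eps\to0}E_{h^\eps}(\rho^\eps)\le E_0(\rho^-,\rho^+)$.
\end{itemize}
\end{thm}

In \cite{GK} the lower bound is obtained by stretching the layer to unit width, as in the recent work \cite{FM} on a related one-dimensional problem. The upper bound is the hard part. It rests on a superposition principle for trajectories with jumps, proved by means of a Poisson process and tightness in a space of $SBV$ curves, and on an iteration of stopping times that fills the membrane with particles.

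We keep the picture from \cite{GK} of a saturated membrane that passes the flux along, but we fill the membrane in advance. This would take infinite mass, so we first apply a cutoff. The error that the cutoff creates in the continuity equation is absorbed by a small amount of mass at rest, which costs nothing. No trajectories are needed.

\subsection{Homogenization of periodic constraints}

Now let $h:\R^d\to[0,\infty)$ satisfy the hypotheses of \cite{GK}:
\begin{enumerate}
\item[(A1)] $h(\cdot+z)=h$ for all $z\in\Z^d$;
\item[(A2)] the set $\{h>0\}$ is a connected open subset of $\R^d$ with Lipschitz boundary;
\item[(A3)] $h$ is a measurable function;
\item[(A4)] there is $\alpha\in(0,1]$ with $\alpha\le h\le1/\alpha$ almost everywhere in $\{h>0\}$.
\end{enumerate}
We disregard the trivial case $h=0$. Put $h_\eps(x)\coloneqq h(x/\eps)$. As in \cite{GK}, we take $1/\eps\in\N$ here, so that $h_\eps$ is a function on $\T^d$.

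Let $Y$ be a second copy of $\T^d$, with variable $y$, and let $Q\coloneqq(0,1)\times\T^d$. The cell problem is
\begin{align*}
\cK&\coloneqq\left\{(\nu,W)\in L^2(Y;\R\times\R^d)\,:\,0\le\nu\le h,\ \divergence W=0\text{ in }\D'(Y)\right\},\\
f_{\hom}(m,U)&\coloneqq\inf\left\{\cA(\nu,W)\,:\,(\nu,W)\in\cK,\ \int_Y(\nu,W)\,dy=(m,U)\right\},
\end{align*}
with $\inf\emptyset=\infty$. If all measures of the curve $\rho\in\CM_+(\T^d)$ are absolutely continuous, we set
\[
E_{\hom}(\rho)\coloneqq\inf\left\{\int_Qf_{\hom}(\rho,V)\,dx\,dt\,:\,V\ll\Lm^{d+1},\ \partial_t\rho+\divergence V=0\text{ in }\D'(Q)\right\}.
\]
For all other curves $E_{\hom}(\rho)\coloneqq\infty$.

\begin{thm}[{\cite[Theorem 1.2]{GK}}]\label{thm:hom}
Assume \emph{(A1)--(A4)} and let $\rho\in\CM_+(\T^d)$. Consider sequences $\rho^\eps\in\CM_+(\T^d)$ with $\rho^\eps_t\weakstar\rho_t$ for each $t\in[0,1]$.
\begin{itemize}
\item \emph{(lower bound)} Every such sequence satisfies $\liminf_{\eps\to0}E_{h_\eps}(\rho^\eps)\ge E_{\hom}(\rho)$.
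\item \emph{(upper bound)} If $E_{\hom}(\rho)<\infty$, some such sequence satisfies $\limsup_{\eps\to0}E_{h_\eps}(\rho^\eps)\le E_{\hom}(\rho)$.
\end{itemize}
\end{thm}

Both halves of the proof in \cite{GK} regularize with a discrete heat flow and then solve corrector problems in the $\eps$-periodic domain. They use a local Poincar\'e-trace inequality and Lipschitz bounds for $f_{\hom}$. The later treatment of periodic graphs in \cite{GKMP} follows a similar plan.

Our lower bound needs neither regularization nor correctors. It is the standard argument of two-scale convergence \cite{Ng,Al}, in the form of periodic unfolding \cite{CDG}; see \cite{FK} for its use under differential constraints. For the upper bound we follow \cite{GK} in inserting optimal cell configurations and mixing in a small positive density. We then depart from \cite{GK} by making all fields trigonometric polynomials in the slow variables. On these, differentiation is a bounded operator, so the two-scale expansion of the corrector is a convergent Neumann series. This is akin to the analyticity of Bloch waves at low frequency \cite{CV}. The only elliptic estimate we use is the ordinary Poincar\'e inequality on one fixed domain.

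Section \ref{sec:compactness} recalls three elementary properties of the action. Theorem \ref{thm:membrane} is proved in Section \ref{sec:membrane} and Theorem \ref{thm:hom} in Section \ref{sec:hom}. No result of \cite{GK} is used.

\section{Compactness}\label{sec:compactness}

The following facts are well known, see e.g.\ \cite[Section 5.3]{Sa}. The underlying space is any locally compact separable metric space. Vague convergence means convergence against $\C_c$; it is implied by weak convergence of densities in $L^2$.

\begin{lma}\label{lma:action}
The action has the following properties.
\begin{enumerate}
\item[(i)] If $\cA(\rho,V)<\infty$, then $|V|(A)^2\le\rho(A)\cA(\rho,V)$ for Borel sets $A$. If in addition $\rho$ has a Lebesgue density bounded by $c$, then $\|V\|_{L^2}^2\le c\,\cA(\rho,V)$.
\item[(ii)] $\cA$ is convex and subadditive, and $\cA(\chi\rho,\chi V)\le\cA(\rho,V)$ for Borel functions $0\le\chi\le1$.
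\item[(iii)] Let $\rho^n\to\rho$ vaguely and $\sup_n\cA(\rho^n,V^n)<\infty$. Then $V^n$ has a vaguely convergent subsequence. If $V^n\to V$ vaguely, then $\cA(\rho,V)\le\liminf_n\cA(\rho^n,V^n)$.
\end{enumerate}
\end{lma}

\begin{proof}
Writing $V=v\rho$, we get (i) from the Cauchy--Schwarz inequality and from $|v\rho|^2\le c|v|^2\rho$. The last claim in (ii) is clear. The other two follow by taking densities with respect to a common measure, since $|U|^2/m=\sup_{b\in\R^d}(2b\cdot U-|b|^2m)$ for $m\ge0$.

In (iii), the measures $|V^n|$ are locally bounded by (i), which gives the subsequence. For $b\in\C_c$ we have $|\int b\cdot dV^n|^2\le\cA(\rho^n,V^n)\int|b|^2d\rho^n$. Hence
\[
\left|\int b\cdot dV\right|^2\le\liminf_{n\to\infty}\cA(\rho^n,V^n)\int|b|^2\,d\rho,
\]
and the Riesz representation theorem in $L^2(\rho)$ finishes the proof.
\end{proof}

\section{The membrane limit}\label{sec:membrane}

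This section contains the proof of Theorem \ref{thm:membrane}. For $d=1$ the space $\R^{d-1}$ is a single point of measure one. Constants $C$ do not depend on $\eps\in(0,1)$.

\begin{proof}[Proof of the lower bound]
We may pass to a sequence $\eps\to0$ along which $E_{h^\eps}(\rho^\eps)$ is bounded and tends to its lower limit. Choose $V^\eps$ solving the continuity equation with $\cA(\rho^\eps,V^\eps)\le E_{h^\eps}(\rho^\eps)+\eps$. We mark the restrictions to $\{x_d\le0\}$, $S_\eps$ and $\{x_d\ge\eps\}$ by the superscripts $-$, $0$ and $+$. The three actions add up to $\cA(\rho^\eps,V^\eps)$.

\emph{Step 1: Compactness.} By Lemma \ref{lma:action}(i), $V^{\eps,0}$ is a function with $\|V^{\eps,0}\|_{L^2}^2\le\alpha\eps\,\cA(\rho^{\eps,0},V^{\eps,0})$. By Jensen's inequality, the averaged flux
\[
f^\eps(t,\tilde x)\coloneqq\frac1\eps\int_0^\eps V^{\eps,0}_d(t,\tilde x,x_d)\,dx_d
\qquad\text{satisfies}\qquad
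\frac1\alpha\|f^\eps\|_{L^2}^2\le\cA(\rho^{\eps,0},V^{\eps,0}).
\]
For compact $K\subset\R^d$, the constraint and Lemma \ref{lma:action}(i) give
\begin{equation}\label{eq:small}
\rho^{\eps,0}((0,1)\times K)\le C_K\eps^2,\qquad|V^{\eps,0}|((0,1)\times K)\le C_K\eps.
\end{equation}
The total masses are constant in time and convergent, so dominated convergence and \eqref{eq:small} show that $\rho^{\eps,\pm}\to\rho^\pm$ vaguely in $(0,1)\times\R^d$. Along a subsequence, $V^{\eps,\pm}\to V^\pm$ vaguely and $f^\eps\rightharpoonup f$ in $L^2$. By Lemma \ref{lma:action}(iii),
\[
\cA(\rho^-,V^-)+\cA(\rho^+,V^+)+\frac1\alpha\|f\|_{L^2}^2\le\liminf_{\eps\to0}E_{h^\eps}(\rho^\eps).
\]

\emph{Step 2: The limit equation.} It remains to check \eqref{eq:flux}. Let $\theta^+(x)\coloneqq\min\{1,\max\{0,x_d/\eps\}\}$ and $\theta^-\coloneqq1-\theta^+$. For $\phi\in\C_c^\infty((0,1)\times\R^d)$, testing the continuity equation with $\theta^\pm\phi$ gives
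\begin{equation}\label{eq:test}
\int\theta^\pm\partial_t\phi\,d\rho^\eps+\int\theta^\pm\nabla\phi\cdot dV^\eps\pm\frac1\eps\int_0^1\int_{S_\eps}\phi\,V_d^{\eps,0}\,dx\,dt=0.
\end{equation}
To justify this, replace $\theta^+$ by $\int_{-\infty}^{x_d}\eta_k$, where $\eta_k\in\C_c^\infty((0,\eps))$ has integral one and tends to $1/\eps$ boundedly and pointwise in $(0,\eps)$, and let $k\to\infty$.

By \eqref{eq:small}, the layer contributes $O(\eps)$ to the first two integrals in \eqref{eq:test}. Since $|\phi(t,x)-\phi(t,\tilde x,0)|\le C\eps$ in $S_\eps$, the last term equals $\pm\iint\phi(t,\tilde x,0)f^\eps\,d\tilde x\,dt+O(\eps)$, again by \eqref{eq:small}. In the limit we obtain
\[
\int\partial_t\phi\,d\rho^\pm+\int\nabla\phi\cdot dV^\pm\pm\int_0^1\int_{\R^{d-1}}\phi(t,\tilde x,0)f\,d\tilde x\,dt=0,
\]
which is \eqref{eq:flux}.
\end{proof}

\begin{proof}[Proof of the upper bound]
Given $\eps$, choose $(V^\pm,f)$ satisfying \eqref{eq:flux} with cost at most $E_0(\rho^-,\rho^+)+\eps$. By Lemma \ref{lma:action}(i), $V^\pm=dt\otimes V_t^\pm$ has total variation at most $C$. Fix $\chi_0\in\C_c^\infty(\R^{d-1};[0,1])$ with $\chi_0(0)=1$, and set $\chi(x)\coloneqq\chi_0(\eps^{1/d}\tilde x)$. Then
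\begin{equation}\label{eq:chi}
\chi\to1\text{ pointwise},\qquad|\nabla\chi|\le C\eps^{1/d},\qquad\int_{\R^{d-1}}\chi\,d\tilde x\le C/\eps.
\end{equation}

\emph{Step 1: Cutting off the flux.} Multiplying \eqref{eq:flux} by $\chi$ produces the source term $r_t^\pm\coloneqq\nabla\chi\cdot V_t^\pm$, a signed measure on $\R^d_\pm$. We compensate for it with
\[
\sigma_t^\pm\coloneqq\int_0^1|r_s^\pm|\,ds-\int_0^tr_s^\pm\,ds,\qquad\mu_t^\pm\coloneqq\chi\rho_t^\pm+\sigma_t^\pm.
\]
The measures $\sigma_t^\pm$ are nonnegative, depend continuously on $t$ in total variation, and have mass at most $C\eps^{1/d}$. As $\partial_t\sigma^\pm=-r^\pm$, we have
\begin{equation}\label{eq:cut}
\partial_t\mu^\pm+\divergence(\chi V^\pm)=\pm\chi f\,\Hm^{d-1}|_{\{x_d=0\}}.
\end{equation}
Moreover, $\cA(\mu^\pm,\chi V^\pm)\le\cA(\rho^\pm,V^\pm)$ by Lemma \ref{lma:action}(ii), because $\cA(\sigma^\pm,0)=0$.

\emph{Step 2: Inserting the membrane.} With $T(x)\coloneqq x+\eps e_d$, define
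\begin{align*}
\rho_t^\eps&\coloneqq\mu_t^-+T_\#\mu_t^++\alpha\eps\chi\,\Lm^d|_{S_\eps},\\
V_t^\eps&\coloneqq\chi V_t^-+T_\#(\chi V_t^+)+\chi f(t,\tilde x)e_d\,\Lm^d|_{S_\eps}.
\end{align*}
The last term of $\rho^\eps$ does not depend on time. The last term of $V^\eps$ has divergence
\[
\chi f\left(\Hm^{d-1}|_{\{x_d=0\}}-\Hm^{d-1}|_{\{x_d=\eps\}}\right),
\]
which cancels the two sources from \eqref{eq:cut}. Thus $\partial_t\rho^\eps+\divergence V^\eps=0$. The curve $\rho^\eps$ is weakly-$\ast$ continuous. Its mass is constant, as one sees by testing with spatial cutoffs tending to one, since $|V^\eps|$ is finite. Its density in $S_\eps$ is $\alpha\eps\chi\le\alpha\eps$. Therefore
\[
E_{h^\eps}(\rho^\eps)\le\sum_\pm\cA(\rho^\pm,V^\pm)+\eps\int_0^1\int_{\R^{d-1}}\frac{(\chi f)^2}{\alpha\eps\chi}\,d\tilde x\,dt\le E_0(\rho^-,\rho^+)+\eps.
\]
By \eqref{eq:chi}, the mass in $S_\eps$ is at most $C\eps$, and $\mu_t^\pm\to\rho_t^\pm$ in total variation for every $t$. Since $T$ tends to the identity, $\rho^\eps$ converges to $(\rho^-,\rho^+)$.
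\end{proof}

\section{Homogenization}\label{sec:hom}

We prepare the proof of Theorem \ref{thm:hom} with two lemmas and a change of variables. Let $\omega\coloneqq\{h>0\}\subset Y$. A pair in $\cK$ with finite action vanishes almost everywhere outside $\omega$.

\begin{lma}\label{lma:cell}
The function $f_{\hom}$ is convex and lower semicontinuous, and $|U|^2\le f_{\hom}(m,U)/\alpha$. Whenever $f_{\hom}(m,U)$ is finite, the cell problem has a minimizer.
\end{lma}

\begin{proof}
For $(\nu,W)\in\cK$, Lemma \ref{lma:action}(i) gives $\|W\|_{L^2}^2\le\cA(\nu,W)/\alpha$, and the inequality follows. By Lemma \ref{lma:action}, the sets $\cK\cap\{\cA\le\lambda\}$ are bounded, closed and convex in $L^2$, hence weakly compact. The mean over $Y$ is linear and weakly continuous. So minimizers exist, and $\{f_{\hom}\le\lambda\}$ is compact, being the image of $\cK\cap\{\cA\le\lambda\}$. Convexity follows from that of $\cK$ and $\cA$.
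\end{proof}

The next lemma is the only place where (A2) enters. A discrete counterpart appears in \cite{GKMP}. Let
\[
H\coloneqq\left\{g\in L^2(Y)\,:\,g=0\text{ a.e.\ outside }\omega,\ \int_Yg\,dy=0\right\}.
\]

\begin{lma}\label{lma:div}
There is a bounded linear map $B:H\to H^d$ with $\divergence Bg=g$ in $\D'(Y)$ for all $g\in H$.
\end{lma}

Here $H^d=H\times\dots\times H$. It is essential that $Bg$ again has mean zero, because this allows us to iterate $B$.

\begin{proof}
The set $\omega$ is a connected Lipschitz domain in the torus. So the Poincar\'e inequality $\|\phi-\bar\phi\|_{L^2(\omega)}\le C\|\nabla\phi\|_{L^2(\omega)}$ holds for $\phi\in H^1(\omega)$, where $\bar\phi$ is the average over $\omega$. In particular, $X\coloneqq\{\nabla\phi:\phi\in H^1(\omega)\}$ is closed in $L^2(\omega;\R^d)$.

The space $X$ contains no nonzero constant. Indeed, if $\nabla\phi=p\in\R^d$, lift $\phi$ to a periodic function. Then $\phi(y)-p\cdot y$ is constant on the connected open set $\{h>0\}\subset\R^d$, and comparing $y$ with $y+e_j$ gives $p_j=0$.

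Since $\R^d$ is finite-dimensional, the direct sum $X\oplus\R^d$ is closed and its projection onto $X$ is bounded. For $g\in H$,
\[
\nabla\phi+p\ \longmapsto\ -\int_\omega g\phi\,dy=-\int_\omega g(\phi-\bar\phi)\,dy
\]
is therefore a well-defined linear functional on $X\oplus\R^d$ of norm at most $C\|g\|_{L^2}$. Let $Bg$ be its Riesz representative, extended by zero to $Y$. Taking $\phi=0$ shows that $\int_YBg\,dy=0$. Taking $p=0$ and $\phi\in\C^\infty(Y)$ shows that $\divergence Bg=g$.
\end{proof}

For a Borel function $\Phi$ on $\T^d\times Y$, possibly depending on time, write $[\Phi]_\eps(x)\coloneqq\Phi(x,x/\eps)$. The unfolding map of \cite{CDG} is
\[
\tau_\eps(x,y)\coloneqq\eps\lfloor x/\eps\rfloor+\eps y,\qquad x,y\in[0,1)^d.
\]
It sends Lebesgue measure on $\T^d\times Y$ to Lebesgue measure on $\T^d$. Also $|\tau_\eps(x,y)-x|\le\sqrt d\,\eps$ and $\tau_\eps(x,y)/\eps=y$ modulo $\Z^d$. Thus $\int[\Phi]_\eps\,dx=\iint\Phi(\tau_\eps(x,y),y)\,dy\,dx$. If $\Phi$ is integrable and $|\nabla_x\Phi(x,y)|\le\ell(y)$, it follows that
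\begin{equation}\label{eq:average}
\left|\int_{\T^d}[\Phi]_\eps\,dx-\int_{\T^d}\int_Y\Phi\,dy\,dx\right|\le\sqrt d\,\eps\,\|\ell\|_{L^1(Y)}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:hom}}

\begin{proof}[Proof of the lower bound]
We may again assume that $E_{h_\eps}(\rho^\eps)$ is bounded and tends to its lower limit. Choose $V^\eps$ solving the continuity equation with $\cA(\rho^\eps,V^\eps)\le E_{h_\eps}(\rho^\eps)+\eps$. Since $\rho^\eps_t\le h_\eps\le1/\alpha$, each $\rho_t$ is absolutely continuous, and $u^\eps\coloneqq(\rho^\eps,V^\eps)$ is bounded in $L^2(Q)$ by Lemma \ref{lma:action}(i).

\emph{Step 1: Unfolding.} The function $\hat u^\eps(t,x,y)\coloneqq u^\eps(t,\tau_\eps(x,y))$ on $Q\times Y$ has the same $L^2$ norm and the same action as $u^\eps$. Its first component lies between $0$ and $h(y)$. Along a subsequence, $\hat u^\eps\rightharpoonup(\nu,W)$ in $L^2(Q\times Y)$. Then $0\le\nu\le h(y)$, and by Lemma \ref{lma:action}(iii),
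\begin{equation}\label{eq:liminf}
\int_Q\int_Y\frac{|W|^2}{\nu}\,dy\,dx\,dt\le\liminf_{\eps\to0}E_{h_\eps}(\rho^\eps).
\end{equation}
For $\Phi\in\C_c^\infty(Q\times Y)$ we have
\begin{equation}\label{eq:twoscale}
\int_Qu^\eps[\Phi]_\eps=\int_{Q\times Y}\hat u^\eps\,\Phi(t,\tau_\eps(x,y),y)\longrightarrow\int_{Q\times Y}(\nu,W)\,\Phi.
\end{equation}

\emph{Step 2: The limit equations.} Taking $\Phi$ independent of $y$ shows that $\int_Y\nu\,dy=\rho$ and that $V\coloneqq\int_YW\,dy$ solves $\partial_t\rho+\divergence V=0$. Next test the continuity equation for $u^\eps$ with $\eps\phi(t,x)\psi(x/\eps)$, where $\phi\in\C_c^\infty(Q)$ and $\psi\in\C^\infty(Y)$. The terms with a derivative on $\phi$ are $O(\eps)$, so \eqref{eq:twoscale} gives
\[
\int_Q\phi\int_YW\cdot\nabla\psi\,dy\,dx\,dt=0.
\]
Letting $\psi$ run through a countable $\C^1$-dense set, we find $(\nu,W)(t,x,\cdot)\in\cK$ for almost every $(t,x)$. At these points $f_{\hom}(\rho,V)\le\int_Y|W|^2/\nu\,dy$ by definition. Integrating over $Q$ and using \eqref{eq:liminf} proves the claim.
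\end{proof}

\begin{proof}[Proof of the upper bound]
Fix $N\in\N$. Constants $C_N$ may depend on $N$, $h$ and $\rho$, but not on $\eps$. Choose $V$ solving the continuity equation such that $u\coloneqq(\rho,V)$ and $F\coloneqq f_{\hom}(u)$ satisfy $\int_QF\le E_{\hom}(\rho)+1/N$. By Lemma \ref{lma:cell}, $V\in L^2(Q)$.

\emph{Step 1: A trigonometric partition of unity.} Extend $\rho$ evenly and $V$ oddly in $t$, with period $2$. Both are then defined on the torus $\G\coloneqq(\R/2\Z)\times\T^d$, which we equip with its normalized measure. The function $F$ is even in $t$, since $f_{\hom}(m,-U)=f_{\hom}(m,U)$. The continuity equation holds in all of $\G$: for smooth $\phi$, the function $t\mapsto\int\phi\,d\rho_t$ is continuous on $\R/2\Z$ and has the integrable derivative $\int\nabla\phi\cdot V_t\,dx$ away from $t=0,1$.

By a \emph{polynomial} we mean a trigonometric polynomial on $\G$ of degree at most $N$ in each variable. Let $K=K_N$ be the product of the one-dimensional Fej\'er kernels of degree $N$. It is a nonnegative polynomial of mean one, even in each variable, and it concentrates at the origin as $N\to\infty$. Let $\Gamma\subset\G$ be the uniform grid with $2N+1$ points in each direction, and set
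\[
\lambda_z\coloneqq\frac{K(\cdot-z)}{\#\Gamma}\ge0,\qquad z\in\Gamma.
\]
Averaging over $\Gamma$ and over $\G$ gives the same result on characters of degree at most $2N$ in each variable. Hence
\begin{equation}\label{eq:quadrature}
\sum_{z\in\Gamma}\lambda_z\,p(z)=K*p\quad\text{for every polynomial }p.
\end{equation}
In particular $\sum_z\lambda_z=1$.

\emph{Step 2: The microstructure.} By Lemma \ref{lma:cell} and Jensen's inequality, $f_{\hom}(K*u)\le K*F<\infty$ everywhere. For each of the finitely many $z\in\Gamma$, pick a minimizer $(\nu_z,W_z)\in\cK$ for $f_{\hom}((K*u)(z))$. Define on $\G\times Y$
\[
(\nu,W)(t,x,y)\coloneqq\Big(1-\frac1N\Big)\sum_{z\in\Gamma}\lambda_z(t,x)\,(\nu_z,W_z)(y)+\frac1N\,(h(y),0).
\]
Then $h/N\le\nu\le h$, $\divergence_yW=0$, and $W=0$ for $y\notin\omega$. Applying \eqref{eq:quadrature} to $K*u$ gives
\begin{equation}\label{eq:mean}
(\bar\rho^N,\bar V^N)\coloneqq\int_Y(\nu,W)\,dy=\Big(1-\frac1N\Big)K*K*u+\frac1N\Big(\int_Yh\,dy,\,0\Big),
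\end{equation}
so this pair solves the continuity equation. Convexity of $\cA$ and \eqref{eq:quadrature} give
\[
\int_Y\frac{|W|^2}{\nu}\,dy\le\sum_{z\in\Gamma}\lambda_z\,(K*F)(z)=K*K*F.
\]
The functions $K*K*F$ and $F$ are even in $t$ and have the same mean over $\G$. Therefore
\begin{equation}\label{eq:cellenergy}
\int_Q\int_Y\frac{|W|^2}{\nu}\,dy\,dx\,dt\le\int_QF\,dx\,dt\le E_{\hom}(\rho)+\frac1N.
\end{equation}

\emph{Step 3: The corrector.} Let $\cP$ be the space of polynomials with coefficients in $H$, a finite product of copies of $H$. The function
\[
g\coloneqq\partial_t\nu+\divergence_xW
\]
vanishes for $y\notin\omega$ and has mean zero in $y$ by \eqref{eq:mean}. So $g\in\cP$. Applying the map $B$ of Lemma \ref{lma:div} to each coefficient, we obtain a bounded operator $L\coloneqq\divergence_xB:\cP\to\cP$. For $\eps\|L\|\le1/2$ put
\[
Z\coloneqq B(I+\eps L)^{-1}g=B\sum_{j=0}^\infty(-\eps L)^jg\in\cP^d.
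\]
The coefficients of $Z$ are bounded in $L^2(Y)$ by $C_N$, and
\[
\divergence_yZ+\eps\divergence_xZ=(I+\eps L)(I+\eps L)^{-1}g=g.
\]
Now define
\[
\rho^{N,\eps}\coloneqq[\nu]_\eps,\qquad V^{N,\eps}\coloneqq[W-\eps Z]_\eps.
\]
All fields are finite sums of products of a smooth function of $(t,x)$ and an $L^2$ function of $y$. So the product rule applies in the sense of distributions, and
\[
\partial_t\rho^{N,\eps}+\divergence V^{N,\eps}=\left[g+\eps^{-1}\divergence_yW-\divergence_yZ-\eps\divergence_xZ\right]_\eps=0.
\]
Thus $\rho^{N,\eps}$, which is smooth in time, has constant mass and lies in $\CM_+(\T^d)$. It satisfies $h_\eps/N\le\rho^{N,\eps}_t\le h_\eps$ for every $t$.

\emph{Step 4: The action.} The fields $[W]_\eps$ and $[Z]_\eps$ vanish outside $\{h_\eps>0\}$, and inside this set $\rho^{N,\eps}\ge\alpha/N$. Their $L^2(Q)$ norms are at most $C_N$, since $x\mapsto x/\eps$ preserves the measure on $\T^d$. Expanding the square, we get
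\[
\cA(\rho^{N,\eps},V^{N,\eps})\le\int_Q\left[\frac{|W|^2}{\nu}\right]_\eps dx\,dt+C_N\eps.
\]
As $|\nabla_x\nu|\le C_N$, and $\nu\ge\alpha/N$ for $y\in\omega$, we have $|\nabla_x(|W|^2/\nu)|\le C_N\sum_z|W_z(y)|^2$. So \eqref{eq:average} and \eqref{eq:cellenergy} yield
\begin{equation}\label{eq:limsup}
E_{h_\eps}(\rho^{N,\eps})\le E_{\hom}(\rho)+\frac1N+C_N\eps.
\end{equation}

\emph{Step 5: Convergence.} Let $\phi\in\C^1(\T^d)$ and $t\in[0,1]$. By \eqref{eq:average} with $\Phi=\phi\nu$,
\begin{equation}\label{eq:close}
\left|\int_{\T^d}\phi\,(\rho^{N,\eps}_t-\bar\rho^N_t)\,dx\right|\le C_N\eps\,\|\phi\|_{\C^1}.
\end{equation}
Moreover, $\int\phi\,(K*K*\rho)_t\,dx$ is the average of the continuous function $(s,a)\mapsto\int\phi(x+a)\,d\rho_{t-s}(x)$ on $\G$ against the kernel $K*K$. This kernel concentrates at the origin, so \eqref{eq:mean} gives $\int\phi\,\bar\rho_t^N\,dx\to\int\phi\,d\rho_t$ as $N\to\infty$.

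We may assume $C_N\ge\|L\|$. Choose $N(\eps)\to\infty$ so slowly that $C_{N(\eps)}\eps\to0$, and set $\rho^\eps\coloneqq\rho^{N(\eps),\eps}$ for small $\eps$. The masses are bounded, so \eqref{eq:close} shows that $\rho_t^\eps\weakstar\rho_t$ for every $t$. The upper bound now follows from \eqref{eq:limsup}.
\end{proof}

\begin{rem}
In both lower bounds it is not necessary to assume that the pointwise limit lies in $\CM_+$, as this is automatic along sequences of bounded energy. Indeed, for $\phi\in\C_c^\infty(\R^d)$, identity \eqref{eq:test} and the estimate $\|V^{\eps,0}\|_{L^2}^2\le C\eps$ show that $t\mapsto\int\theta^\pm\phi\,d\rho_t^\eps$ is bounded in $H^1(0,1)$. The limit curve is thus vaguely continuous. It has constant total mass, so it is weakly-$\ast$ continuous. On the torus the same argument applies to $t\mapsto\int\phi\,d\rho_t^\eps$.
\end{rem}

\end{document}
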